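\documentclass[prd,onecolumn,nofootinbib,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\wt}{\langle y\rangle}

\begin{document}

\title{Evolving traversable wormholes supported by free scalar fields\\
in the presence of pole dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct evolving wormholes that solve the full field equations of pole dark energy, dust, radiation and three or four free massless scalar fields. All kinetic terms have the normal sign, every component satisfies the dominant energy condition at every point and time, and the asymptotic regions are spatially flat FLRW universes. With a single scale factor and time-independent massless fields, a spherical wormhole exists if and only if its comoving throat radius is at least a critical value $r_*$. We show that $\ell<r_*<1.34\,\ell$, where $\sqrt2/\ell$ is the comoving gradient of the fields at infinity. The bound holds for any number of fields and is attained by a unique geometry, which needs only three. Without symmetry, we prove that every nondegenerate minimal three-dimensional submanifold of field space with planar ends generates a family of solutions. Four fields can therefore join any finite number of universes. The spacetimes are future geodesically complete, and for a second-order pole with a sufficiently steep potential they remain two-way traversable forever. We also show that the previously proposed pole dark energy wormholes violate the null energy condition after a finite time.
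\end{abstract}

\maketitle

\section{Introduction}

A traversable wormhole is a tunnel through which signals pass between otherwise distant regions of space. In general relativity a static tunnel of this kind requires matter that violates the null energy condition (NEC) \cite{MT}. Topological censorship extends this conclusion to asymptotically flat, globally hyperbolic spacetimes without symmetry \cite{FSW}. An expanding universe is less restrictive. Wormholes that follow the expansion of a Friedmann-Lema\^{i}tre-Robertson-Walker (FLRW) background \cite{Roman} can obey the weak energy condition (WEC), as was first shown for finite intervals of time \cite{Kar}.

The standard line element for such a wormhole, with constant redshift function, is
\begin{equation}
ds^2=-dt^2+a^2(t)\left[\frac{dr^2}{1-b(r)/r}+r^2d\Omega^2\right]. \label{met}
\end{equation}
The shape function obeys $b(r_0)=r_0$ at the throat, $b<r$ outside it, and the flaring-out condition $db/dr<b/r$. The two ends are spatially flat when $b/r\to0$.

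Several cosmological wormholes are known to respect energy conditions throughout their history. Li \cite{Li} obtained them as quotients of an open universe, so the throat has genus at least two and the ends are hyperbolic. Maeda, Harada and Carr \cite{MHC} joined two flat universes while obeying the dominant energy condition (DEC). Their numerical solution uses a fluid with negative squared sound speed, and their smooth analytic solution has $a\propto t$ and contains a ghost scalar. The dust wormholes of Ref.~\cite{BKS} lie in a closed universe and last a finite time. Recent work reconstructs the source from a chosen metric, for instance as a constrained sigma model \cite{sigma}, and finds that the separable form of the metric strongly restricts scalar sources \cite{Alencar}. Kord Zangeneh, Lobo and Moradpour \cite{KLM} studied the metric (\ref{met}) with pole dark energy \cite{Linder} and reported numerically that the NEC and WEC can hold at all times. There the anisotropic matter is defined through the Einstein equations.

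In this paper, we fix the matter Lagrangian first and solve all of its field equations. The only addition to pole dark energy, dust and radiation is a set of free massless scalars, so the DEC is automatic and the problem is one of existence. We solve it in spherical symmetry, with a sharp bound on the throat radius (Theorem 1). We then remove the symmetry and obtain wormholes joining any number of universes (Theorem 2). Finally, we determine when a signal can cross them and give conditions under which it always can (Theorem 3). We know of no earlier published wormhole with flat FLRW ends, obeying the DEC for all time, whose throat is held open by free canonical fields. All results are derived analytically.

The paper is organized as follows. Section \ref{secII} gives the action and reduces the field equations to a problem on one spatial slice. Section \ref{secIII} shows why the solutions of Ref.~\cite{KLM} fail at late times and then proves the three theorems. Section \ref{secIV} discusses the results and their limitations.

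\section{Action and Field Equations}\label{secII}

In units $8\pi G=1$, we consider
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac{k}{2\sigma^p}(\nabla\sigma)^2-V_0\sigma^n
-\frac12\sum_{I=1}^N(\nabla\chi^I)^2+\mathcal L_m\right], \label{act}
\end{equation}
with $k,V_0,n,\sigma>0$ and pole order $p\ge2$. In terms of the canonical field $\phi$, the potential is \cite{Linder}
\begin{equation}
V\propto\phi^{-\alpha},\quad \alpha=\frac{2n}{p-2},\quad\phi>0\qquad(p>2),
\qquad\qquad
V=V_0e^{-\lambda\phi},\quad\lambda=\frac n{\sqrt k}\qquad(p=2).
\end{equation}
Each $\chi^I$ may itself be regarded as a field with a second-order pole and no potential. The term $\mathcal L_m$ describes dust and radiation, with
$\rho_m=\rho_da^{-3}+\rho_ra^{-4}$, $p_m=\rho_ra^{-4}/3$ and constants $\rho_d,\rho_r\ge0$.

Let $\gamma$ be a Riemannian metric on a three-manifold $\Sigma$, let $X:\Sigma\to\mathbb R^N$, and let $\ell>0$ be a constant. We look for solutions of the form
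\begin{equation}
ds^2=-dt^2+a^2(t)\,\gamma,\qquad \phi=\phi(t),\qquad \chi^I=\frac{\sqrt2}{\ell}X^I, \label{ans}
\end{equation}
with comoving fluids. The spacetime Ricci tensor has components $R_{00}=-3\ddot a/a$, $R_{0i}=0$ and
$R_{ij}=\Ric(\gamma)_{ij}+a^2(\dot H+3H^2)\gamma_{ij}$, where $H=\dot a/a$. The massless fields add $\partial_\mu\chi\cdot\partial_\nu\chi$ to the trace-reversed source. The spatial Einstein equations therefore separate, and we call the separation constant $2/\ell^2$. The complete system becomes
\begin{equation}
\gamma_{ij}+\frac{\ell^2}{2}\Ric(\gamma)_{ij}=\partial_iX\cdot\partial_jX,\qquad\Delta_\gamma X=0, \label{red}
\end{equation}
on $\Sigma$, together with
\begin{gather}
3H^2=\rho_m+\rho_\phi+\frac{3}{\ell^2a^2},\qquad \ddot\phi+3H\dot\phi+\frac{dV}{d\phi}=0, \label{fried}\\
\dot H+3H^2=V+\frac{\rho_m-p_m}{2}+\frac{2}{\ell^2a^2}, \label{hdot}
\end{gather}
where $\rho_\phi=\dot\phi^2/2+V$. Equation (\ref{hdot}) follows from Eqs.~(\ref{fried}). Thus any solution of Eqs.~(\ref{red}) can be combined with any solution of Eqs.~(\ref{fried}).

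Let $s_i\ge0$ be the eigenvalues of $\partial_i\chi\cdot\partial_j\chi$ with respect to $a^2\gamma$. The energy density and principal pressures of the massless fields are
\begin{equation}
\rho_\chi=\tfrac12(s_1+s_2+s_3),\qquad p_{\chi,i}=s_i-\rho_\chi .
\end{equation}
Hence $|p_{\chi,i}|\le\rho_\chi$ and $\rho_\chi+\sum_ip_{\chi,i}=0$. These fields satisfy the null, weak, dominant and strong energy conditions, as do the fluids. The dark energy satisfies the DEC because $V>0$. Every solution of the form (\ref{ans}) therefore obeys the DEC, both component by component and in total.

Equations (\ref{red}) are solved by Euclidean space with $X$ a linear isometry. This is a spatially flat FLRW universe in which the massless fields act as a fluid with $p_\chi=-\rho_\chi/3$. It is the state approached at each end of our wormholes. Since $\partial_iX\cdot\partial_jX$ has rank three there, flat ends require $N\ge3$.

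The ingredients of this ansatz have a history. Scalars that depend only on position were used to curve extra dimensions in Ref.~\cite{GZ}, and scalars linear in the coordinates are familiar from black hole physics \cite{axions}. Equations (\ref{red}) describe homothetically expanding solutions of the Ricci flow coupled to the harmonic map flow \cite{Muller}. They are also the equations of three-dimensional Euclidean gravity with massless scalars and a negative cosmological constant. Euclidean wormholes of this type with anti-de Sitter ends were studied in Refs.~\cite{MS,MMV}. What we need, and construct below, are solutions with \emph{flat} ends.

\section{Evolving traversable wormholes and energy conditions}\label{secIII}

\subsection{Late-time restriction}

Consider first the metric (\ref{met}) with a homogeneous field $\phi(t)$ and arbitrary additional matter, of energy density $\rho$ and radial tension $\tau$. At the throat the Einstein equations give
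\begin{equation}
a^2(\rho-\tau)=a^2\left(-2\dot H-\dot\phi^2\right)-\frac1{r_0^2}\left(1-\frac{db}{dr}\Big|_{r_0}\right). \label{nec}
\end{equation}
The quantity subtracted is a positive constant, by the flaring-out condition. So the NEC can hold forever only if $-2\dot H-\dot\phi^2$ decays no faster than $a^{-2}$.

None of the solutions of Ref.~\cite{KLM} meets this requirement. They have $b=r_0(r_0/r)^q$ and $r_0=H_0^{-1}$. In the radiation example, $H=H_0a^{-2}$ and $q=2$, so $\rho-\tau<0$ at the throat for $a>2/\sqrt3$. In the matter example, $H=H_0a^{-3/2}$ and $q=1/2$, so the same happens for $a>2$.

In the traceless example, $q=0$. The homogeneous part of the matter is conserved and traceless, so $3H^2-\rho_\phi=Ca^{-4}$ and $-2\dot H-\dot\phi^2=4C/(3a^4)$ for a constant $C$. If $C\le0$ the NEC never holds. If $C>0$ it fails for $a^2>4Cr_0^2/3$. For the inverse power-law potential this value is reached in finite time, because $a\dot a\ge\sqrt{C/3}$. The plots in Ref.~\cite{KLM} cover only positive redshifts, $a<1$, and so do not show these violations.

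In contrast, Eqs.~(\ref{fried}) and (\ref{hdot}) give $a^2(-2\dot H-\dot\phi^2)=2/\ell^2+a^2(\rho_m+p_m)$. Gradient energy dilutes at exactly the limiting rate.

\subsection{Spherically symmetric wormholes}\label{sph}

Write $\gamma=dx^2+r(x)^2d\Omega^2$ with $x\in\mathbb R$ and $r>0$, and let a prime denote $d/dx$. We say that the ends are flat if $r'\to\pm1$ and $r''/r\to0$ as $x\to\pm\infty$. The throat radius is $r_0=\min r$.

\medskip\noindent\textbf{Theorem 1.} \emph{There is a constant $r_*$, proportional to $\ell$, with $\ell<r_*<1.34\,\ell$ and the following property. Equations (\ref{red}) have, for some $N$, a solution with spherically symmetric $\gamma$, flat ends and throat radius $r_0$ if and only if $r_0\ge r_*$. For $r_0=r_*$ the metric is unique and $N=3$ suffices. For $r_0>r_*$, $N=4$ suffices. In both cases the spacetime can be taken in the form (\ref{met}), with $b>0$, $b/r\to0$ and $db/dr<b/r$ at every radius.}
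\medskip

No symmetry is imposed on $X$ in this statement. The proof occupies this subsection and the next. We rescale so that $\ell=1$.

To construct solutions, take $X=(f(x)\hat n,\psi(x))$, where $\hat n\in S^2\subset\mathbb R^3$. Harmonicity gives $\psi'=Q/r^2$ with $Q$ constant. If $Q=0$ the fourth field can be dropped. The radial and tangential eigenvalues of $\Ric(\gamma)$ are $-2r''/r$ and $(1-r'^2-rr'')/r^2$, so Eqs.~(\ref{red}) become
\begin{gather}
(r^2f')'=2f,\qquad r''=(1-E)\,r,\qquad E\equiv f'^2+\frac{Q^2}{r^4}, \label{ode}\\
2f^2=1-r'^2+(1+E)\,r^2. \label{con}
\end{gather}
For $Q=0$ this is the dipole case of the ansatz in Appendix B of Ref.~\cite{MMV}. That paper also describes, for planar slices, a threshold between anti-de Sitter and singular solutions. Our flat ends arise at a threshold of this kind.

Put $u=f/r$ and $Z=ff'-rr'E$. Differentiating and using Eqs.~(\ref{ode}), we find
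\begin{equation}
r^2E'=4Z,\qquad Z'+\frac{6r'}{r}Z=f'^2+2u^2-3r'^2E+r^2E(E-1). \label{Z}
\end{equation}
The first identity shows that the constraint (\ref{con}) is preserved. We impose the data
\begin{equation}
r(0)=r_0,\qquad r'(0)=f'(0)=0,\qquad Q^2=\beta r_0^4,\qquad f(0)=\sqrt{\frac{1+(1+\beta)r_0^2}{2}},
\end{equation}
with $0\le\beta\le1$, so that $E(0)=\beta$. Then $r$ and $f$ are even, and it is enough to study $x\ge0$. The first of Eqs.~(\ref{ode}) gives $f,f'>0$ for $x>0$. While $E<1$, the function $r'$ is strictly increasing and $r_0\le r\le r_0\cosh x$, so the solution cannot break down.

\emph{Crossing of $E=1$.} Suppose $E$ first reaches $1$ at $x_1$. We claim that $r'(x_1)<1$ and that $E>1$ immediately beyond $x_1$.

If $x_1=0$, then $r'=Z=0$ and $Z'=2u^2>0$ there, which proves the claim. If $x_1>0$, then at $x_1$ we have $r'>0$, $f'\le1$ and $Z\ge0$, that is, $uf'\ge r'$. The constraint reads $r'^2-1=2r^2(1-u^2)$. If $r'\ge1$ it gives $u\le1$, and hence $u=f'=r'=1$ and $Q=0$. These are Cauchy data of the flat solution $r=f=x+\mathrm{const}$, contradicting $r'(0)=0$. So $r'(x_1)<1$. If $Z(x_1)>0$ we are done. If $Z(x_1)=0$, then $uf'=r'$ and $u\ge r'$, and Eq.~(\ref{Z}) gives
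\begin{equation}
Z'\ge2uf'+u^2-3r'^2\ge2r'(1-r')>0 .
\end{equation}
This proves the claim.

Each pair $(r_0,\beta)$ is consequently of exactly one of three types:
\begin{itemize}
\item[(A)] $E>1$ somewhere;
\item[(B)] $E<1$ on $[0,\infty)$, and $r'>1$ somewhere;
\item[(C)] $E<1$ and $r'<1$ on $[0,\infty)$.
\end{itemize}
Type A is an open condition on the parameters, and it includes $\beta=1$. Type B is also open. Indeed, if $E<1$ on some interval $[0,x_2]$ and $r'(x_2)>1$, then $E$ can never reach $1$ afterwards, since a first crossing needs $r'<1$. Any continuous path of parameters from type A to type B therefore contains a point of type C.

\emph{Type C has flat ends.} Here $r'$ increases to a limit $w\in(0,1]$, so $\int^\infty dx/r=\infty$. The constraint,
\begin{equation}
2u^2=1+E+\frac{1-r'^2}{r^2}, \label{conu}
\end{equation}
shows that $\ln u$ is bounded. The function $\omega=rf'/f\ge0$ satisfies
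\begin{equation}
r\omega'=2-r'\omega-\omega^2,\qquad r(\ln u)'=\omega-r'. \label{ricc}
\end{equation}
By the first equation, $\omega$ tends to the positive root of $\omega^2+w\omega=2$. By the second, boundedness of $\ln u$ forces this root to equal $w$. Hence $w=1$ and $\omega\to1$. Then $E=u^2+o(1)$, and Eq.~(\ref{conu}) gives $E\to1$. Thus $r'\to1$ and $r''/r\to0$.

The shape function is defined by $r'^2=1-b/r$, and $2r^2r''=b-r\,db/dr$. Since $0<r'<1$ for $x>0$ and $r''>0$ everywhere, it has all the properties stated in Theorem 1.

\emph{The pair $(1,0)$ is of type A.} Suppose instead that $E<1$ on $[0,\infty)$. By Eqs.~(\ref{ode}) and (\ref{con}), the difference $d=f-r$ obeys
\begin{equation}
(r^2d')'=2\left[1+r(f+r)\right]d+r(1-r'^2),\qquad d(0)=d'(0)=0. \label{dd}
\end{equation}
As long as $r'\le1$, this makes $d$ and $d'$ positive for $x>0$, so that $r'<f'<1$. The solution must then be of type C, with $r/x\to1$. But Eq.~(\ref{dd}) now gives $(r^2d')'\ge2r^2d(1)$ for $x\ge1$. Thus $d'\to\infty$, contradicting $d'<f'<1$.

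\emph{The pair $(r_0,0)$ is not of type A if $r_0>R_1$,} where
\begin{equation}
R_1=\left(\frac{3+\sqrt{17}}{4}\right)^{1/2}<1.34 .
\end{equation}
Otherwise $f'$ first reaches $1$ at some $x_1$, with $0\le r'<1$ and $r\ge r_0$ on $[0,x_1]$. The function $f'-r'$ vanishes at $0$ and is positive at $x_1$. At any of its zeros in this interval, $E=r'^2$. Using $u\le(1+u^2)/2$ and Eq.~(\ref{conu}), we obtain there
\begin{equation}
f''-r''=\frac{2(u-r'^2)}{r}-r(1-r'^2)\le(1-r'^2)\left(\frac3{2r}+\frac1{2r^3}-r\right)<0 .
\end{equation}
A function with negative derivative at all its zeros cannot pass from zero to a positive value, so we have a contradiction.

It follows that for every $R>R_1$ there is a pair $(r_0,0)$ of type C with $1<r_0\le R$.

\subsection{The critical throat radius}

We now compare these solutions with an arbitrary one.

\emph{Reduction of general fields.} Let $(\gamma,X)$ solve Eqs.~(\ref{red}), with any $N$, a spherically symmetric metric and flat ends. The curvature is bounded, so $dX$ is bounded. A spherical-harmonic coefficient $F(x)$ of $X^I$ of degree $j$ therefore grows at most linearly, and it obeys $(r^2F')'=j(j+1)F$.

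If $F\not\equiv0$, then after changing the signs of $F$ and $x$ if necessary, $F>0$ and $F'\ge0$ at some point. These inequalities persist as $x$ increases. The function $rF'/F$ obeys the first of Eqs.~(\ref{ricc}) with $2$ replaced by $j(j+1)$, so it tends to $j$. For $j\ge2$ this makes $F$ grow faster than linearly. Hence only $j=0$ and $j=1$ occur.

Collect the dipole coefficients in a vector $\mathbf f(x)$, normalized so that $|\mathbf f|^2$ is the spherical average of the squared dipole part of $X$. Let $Q^2/r^4$ be the sum of the squared derivatives of the monopole parts. Now average the radial component and the angular trace of Eqs.~(\ref{red}) over the spheres. The result is Eqs.~(\ref{ode}) and (\ref{con}) with $f$ replaced by $\mathbf f$, and with squares read as squared norms.

\emph{Comparison.} Label this general solution by $2$, and place its throat at $x=0$. Let solution $1$ be of type C with $\beta=0$. We claim that
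\begin{equation}
r_2(0)\le r_1(0)\quad\Longrightarrow\quad r_2\equiv r_1. \label{comp}
\end{equation}
By the constraint, $\mathbf f_2(0)\ne0$. Let $\mathbf e$ be the unit vector along it and put $f_2=\mathbf e\cdot\mathbf f_2$. Reflecting $x$ if necessary, we may assume $f_2'(0)\ge0$, and then $f_2'\ge0$ on $x\ge0$. For both solutions define
\begin{equation}
\mu=\frac{r'}{r},\qquad s=\frac1{r^2},\qquad c=\frac f{r^2},\qquad v=f'.
\end{equation}
They satisfy $\mu'=1-E-\mu^2$, $s'=-2\mu s$, $c'=sv-2\mu c$ and $v'=2c-2\mu v$. Write $\delta s=s_2-s_1$, and likewise for $c$ and $v$, and put $D=\mu_1-\mu_2$. Since $E_1=v_1^2$, we have
\begin{equation}
\begin{aligned}
\delta s'+2\mu_2\,\delta s&=2s_1D,\\
\delta c'+2\mu_2\,\delta c&=s_2\,\delta v+v_1\,\delta s+2c_1D,\\
\delta v'+2\mu_2\,\delta v&=2\,\delta c+2v_1D,\\
D'+(\mu_1+\mu_2)D&=(v_1+v_2)\,\delta v+(E_2-v_2^2).
\end{aligned}
\end{equation}
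Regard this as a linear system for $(\delta s,\delta c,\delta v,D)$ on $x\ge0$. All coefficients on the right are nonnegative, and so is the source $E_2-v_2^2$. The initial values are nonnegative too. For $\delta c$ this follows from the constraint, which gives $2c^2=s^2+(1+E)s$ at $x=0$. After removing the diagonal terms by integrating factors, Picard iteration shows that all four unknowns stay nonnegative.

In particular $D\ge0$, so $r_1/r_2$ is nondecreasing. It starts at a value at least $1$, and it tends to $1$ because both ends are flat. Hence $r_1=r_2$ on $x\ge0$, and therefore $E_2(0)=E_1(0)=0$. This gives $\mathbf f_2'(0)=0$ and $Q_2=0$. The two solutions then have the same Cauchy data, with $\mathbf f_2=f_1\mathbf e$, which proves (\ref{comp}).

\emph{End of the proof.} By (\ref{comp}), there is only one value $r_0=r_*$ for which $(r_0,0)$ is of type C. Section \ref{sph} then gives $1<r_*\le R_1$. Also by (\ref{comp}), no solution with flat ends has $r_0<r_*$, and the metric with $r_0=r_*$ is unique.

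The half-line $\{(r_0,0):r_0>r_*\}$ is connected and is covered by the disjoint open types A and B. Its points with $r_0>R_1$ are not of type A, so it is entirely of type B. Since $(r_0,1)$ is of type A, for every $r_0>r_*$ there is a $\beta\in(0,1)$ such that $(r_0,\beta)$ is of type C. This proves Theorem 1.

\subsection{Wormholes with any number of ends}

At $\ell=0$, Eqs.~(\ref{red}) say that $X$ is an isometric harmonic map, that is, a minimal immersion. This suggests building wormholes from minimal submanifolds of field space. The limit is singular, because $\ell^2$ multiplies the highest derivatives of $\gamma$.

Let $X_0:\Sigma\to\mathbb R^N$ be a complete minimal immersion of a connected three-manifold, with induced metric $h_0$. We say that it has \emph{planar ends} if, outside a compact set, it consists of finitely many graphs over exteriors of balls in affine three-planes. The graphing functions must have $m$th derivatives $O(|y|^{-1-m})$ for all $m\ge0$, where $y$ is the coordinate on the plane. Fix a smooth function $\wt\ge1$ equal to $|y|$ far out on each end.

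The Jacobi operator on normal vector fields is $J\nu=\Delta^\perp\nu+(A_0^{ij}\cdot\nu)A_{0\,ij}$, where $A_0$ is the second fundamental form. We call $X_0$ \emph{nondegenerate} if $J\nu=0$ has no nonzero solution with $\nu=O(\wt^{-5/2})$. Translations along the ends decay like $\wt^{-2}$ in the generic case and are then not an obstruction.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $X_0$ be nondegenerate with planar ends. For every sufficiently small $\ell>0$, Eqs.~(\ref{red}) have a smooth solution $(\gamma,X)$ on $\Sigma$ with the same $N$ and with $\gamma$ complete. On each end, $\gamma_{ij}$ is a constant positive matrix plus $O(|y|^{-3/2})$, and the curvature is $O(|y|^{-5})$. As $\ell\to0$, $\gamma\to h_0$ in $C^1$.}
\medskip

Equations (\ref{red}) are invariant under $(\gamma,X,\ell)\to(L^2\gamma,LX,L\ell)$. Small $\ell$ is thus equivalent to a large wormhole at fixed $\ell$. In the proof we put $\epsilon=\ell^2/2$, and $C$ denotes constants independent of $\epsilon$.

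\emph{Step 1: inverting $J$.} Let $\mathcal C^m_\delta$ be the weighted H\"older space $C^{m,1/2}_\delta$, whose elements have $j$th derivatives $O(\wt^{\delta-j})$ for $j\le m$. On each end, use the normal frame obtained by projecting the constant normals of the plane. In this frame
\begin{equation}
J=\Delta_{\mathbb R^3}+O(|y|^{-4})\,\partial^2+O(|y|^{-5})\,\partial+O(|y|^{-6}). \label{Jend}
\end{equation}
We use the standard theory of such operators \cite{LM}. For noninteger $\delta$, the map $J:\mathcal C^3_\delta\to\mathcal C^1_{\delta-2}$ is Fredholm. It is onto if and only if $J$ has no kernel at the dual weight $-1-\delta$. By nondegeneracy it is onto for $\delta=3/2$.

Suppose $\nu\in\mathcal C^3_{3/2}$ and $J\nu\in\mathcal Y\equiv\mathcal C^1_{-5/2}$. By Eq.~(\ref{Jend}), $\Delta_{\mathbb R^3}\nu\in\mathcal C^1_{-5/2}$ on each end. The Euclidean Laplacian maps $\mathcal C^3_{-1/2}$ onto this space. So $\nu$ differs from an element of $\mathcal C^3_{-1/2}$ by a harmonic function of growth $O(|y|^{3/2})$, which is affine up to $O(|y|^{-1})$.

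Let $\mathcal D$ be the finite-dimensional space of normal fields with affine components on the ends, cut off by fixed functions. Put $\mathcal X=\mathcal C^3_{-1/2}\oplus\mathcal D$. We have shown that $J:\mathcal X\to\mathcal Y$ is onto. Its kernel is finite dimensional, so it has a bounded right inverse $G$.

For small $\nu\in\mathcal X$, the map $X=X_0+\nu$ is an immersion. Its first derivatives are bounded, and its second derivatives lie in $\mathcal C^1_{-5/2}$. Its induced metric $h\in\mathcal C^2_0$ and second fundamental form $A\in\mathcal C^1_{-5/2}$ therefore depend smoothly on $\nu$. By the Gauss equation, so does its curvature $\mathrm{Rm}(h)\in\mathcal C^1_{-5}$.

\emph{Step 2: solving for the metric.} Following DeTurck \cite{DeTurck}, we introduce $W^m=\gamma^{ij}[\Gamma^m_{ij}(\gamma)-\Gamma^m_{ij}(h)]$ and first solve
\begin{equation}
\gamma+\epsilon\left[\Ric(\gamma)-\tfrac12\mathcal L_W\gamma\right]=h . \label{det}
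\end{equation}
Write $\gamma=h+\xi$, and let $\nabla$ be the connection of $h$. The usual expansion of the bracket (Ref.~\cite{Shi}, Lemma 2.1) turns Eq.~(\ref{det}) into
\begin{equation}
\xi-\frac\epsilon2\gamma^{ij}\nabla_i\nabla_j\xi
=\epsilon\,\gamma*\gamma^{-1}*\mathrm{Rm}(h)+\epsilon\,\gamma^{-1}*\gamma^{-1}*\nabla\xi*\nabla\xi , \label{xi}
\end{equation}
where $*$ denotes sums of contractions.

We measure $\xi$ on the length scale $\sqrt\epsilon$. For $m=0,2$ define
\begin{equation}
|\xi|_m=\sup_B\;\wt^5\Big(\sum_{j\le m}\epsilon^{j/2}\sup_B|\nabla_0^j\xi|
+\epsilon^{m/2+1/4}\,[\nabla_0^m\xi]_{1/2;B}\Big).
\end{equation}
Here $B$ ranges over $h_0$-balls of radius $\sqrt\epsilon$, the weight is evaluated at the center, and $\nabla_0$ is the connection of $h_0$.

Let $P=1-(\epsilon/2)\Delta_0$, where $\Delta_0$ is the rough Laplacian of $h_0$. Kato's inequality gives $P|\xi|\le|P\xi|$, and $P\wt^{-5}\ge\frac12\wt^{-5}$ for small $\epsilon$. We solve Dirichlet problems on an exhaustion of $\Sigma$ and apply the maximum principle with this barrier. Together with the interior Schauder estimate on the balls $B$, rescaled to unit size, this gives an inverse with $|P^{-1}F|_2\le C|F|_0$.

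Equation (\ref{xi}) has the form $P\xi=F(\xi,\nu)$, where $F$ is its right-hand side plus $(\epsilon/2)(\gamma^{ij}\nabla_i\nabla_j-\Delta_0)\xi$. Each derivative of $\xi$ in $F$ comes with at least a factor $\sqrt\epsilon$. For small $|\xi|_2$ and $\|\nu\|_{\mathcal X}$, we thus have
\begin{equation}
|F(0,\nu)|_0\le C\epsilon,\qquad
\|\partial_\xi F\|\le C\big(\epsilon+\|\nu\|_{\mathcal X}+|\xi|_2\big),\qquad
\|\partial_\nu F\|\le C\big(\epsilon+|\xi|_2\big).
\end{equation}
For $\nu$ in a small fixed ball, $P^{-1}F(\cdot,\nu)$ is then a contraction on a ball of radius $O(\epsilon)$. Its fixed point obeys
\begin{equation}
|\xi(\nu)|_2\le C\epsilon,\qquad|\xi(\nu)-\xi(\tilde\nu)|_2\le C\epsilon\,\|\nu-\tilde\nu\|_{\mathcal X}. \label{xiest}
\end{equation}
Interpolating between first and second derivatives gives $\|\xi\|_{\mathcal C^1_0}\le C\epsilon^{-3/4}|\xi|_2$. So the map $\nu\mapsto\xi(\nu)\in\mathcal C^1_0$ has both size and Lipschitz constant $O(\epsilon^{1/4})$.

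\emph{Step 3: solving for the immersion.} We next impose $\gamma^{ij}A_{ij}=0$. This contains no derivatives of $\gamma$, which is why the estimate just obtained is enough. Let $\Pi$ be the projection onto the normal bundle of $X_0$. It is injective on the normal bundle of $X$ for small $\nu$, so the equation is equivalent to
\begin{equation}
J\nu+\mathcal Q(\nu)+\Pi\left[(\gamma^{ij}-h^{ij})A_{ij}\right]=0,\qquad
\mathcal Q(\nu)\equiv\Pi(h^{ij}A_{ij})-J\nu . \label{nu}
\end{equation}
The smooth map $\mathcal Q:\mathcal X\to\mathcal Y$ vanishes at $\nu=0$ together with its derivative. By Step 2, the third term has size and Lipschitz constant $O(\epsilon^{1/4})$ in $\mathcal Y$. Applying $-G$ to the last two terms therefore defines a contraction on a ball of radius $O(\epsilon^{1/4})$ in $\mathcal X$. Its fixed point solves Eq.~(\ref{nu}).

The equation $\gamma^{ij}A_{ij}=0$ is elliptic for $\nu$, with coefficients in $C^{2,1/2}$, so $\nu\in C^{4,1/2}$ locally. Equation (\ref{xi}) then gives $\xi\in C^{3,1/2}$ locally. Iterating, both are smooth.

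\emph{Step 4: removing the gauge term.} Apply the operator $T\mapsto\mathrm{div}_\gamma T-\frac12d\,\mathrm{tr}_\gamma T$ to Eq.~(\ref{det}). It annihilates $\gamma$ and $\Ric(\gamma)$. It sends $\mathcal L_W\gamma$ to $\Delta_\gamma W+\Ric(\gamma)(W,\cdot)$, and it sends $h$ to $-h(W,\cdot)$. Hence
\begin{equation}
\tfrac12\Delta_\gamma|W|_\gamma^2\ge\frac2\epsilon\,h(W,W)-\Ric(\gamma)(W,W).
\end{equation}
By Eq.~(\ref{xiest}), $\Ric(\gamma)$ is bounded independently of $\epsilon$, and $W\to0$ at infinity. For small $\epsilon$ the right-hand side is positive wherever $W\ne0$, so $|W|_\gamma^2$ has no positive maximum. Therefore $W=0$.

Equation (\ref{det}) is now the first of Eqs.~(\ref{red}). The second follows from $\Delta_\gamma X=\gamma^{ij}A_{ij}-dX(W)=0$. The asymptotic form of $\gamma$, its completeness and its convergence to $h_0$ follow from $\|\nu\|_{\mathcal X}=O(\epsilon^{1/4})$ and Eq.~(\ref{xiest}). Finally, $\Ric(\gamma)=-\xi/\epsilon=O(\wt^{-5})$, which controls the full curvature in three dimensions. This proves Theorem 2.

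\emph{Examples.} Fakhi and Pacard \cite{FP} constructed, for every $m\ge2$, a complete immersed minimal hypersurface of $\mathbb R^4$ with $m$ planar ends. Their hypersurfaces are nondegenerate, in that no nonzero Jacobi field decays like a power faster than $|y|^{-2}$. This property is the inductive hypothesis that lets them add one end at a time, starting from the catenoid. Theorem 2 then yields:
\begin{quote}
\emph{For every $m\ge2$, the action (\ref{act}) with $N=4$ has smooth solutions that join $m$ asymptotically flat FLRW universes and satisfy the DEC at all times.}
\end{quote}
For $m\ge3$ they cannot be spherically symmetric. For the catenoid itself, $h_0$ has shape function $b=r_0(r_0/r)^3$. The case $q=3$ of the family used in Ref.~\cite{KLM} thus appears as a limit of actual field configurations.

Two-ended examples with a triaxial waist come from Lawlor's necks \cite{Lawlor}, with $N=6$. These are special Lagrangian copies of $\mathbb R\times S^2$ in $\mathbb C^3$ with two planar ends. Their nondegeneracy can be checked directly. The complex structure identifies Jacobi fields with one-forms annihilated by the Hodge Laplacian \cite{McLean}. If such a form is $O(\wt^{-5/2})$, integration by parts shows that it is closed and coclosed. It is then $dU$ for a bounded harmonic function $U$, because the neck is simply connected. The boundary term in $\int|dU|^2$ is $O(\wt^{-1/2})$, so $dU=0$.

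\subsection{Cosmic evolution and traversability}

A throat on each spatial slice does not guarantee that a signal has time to pass through it. We now settle this for all the wormholes above.

\medskip\noindent\textbf{Theorem 3.} \emph{Combine a complete solution of Eqs.~(\ref{red}) with any expanding solution of Eqs.~(\ref{fried}). The spacetime begins at a big bang, is globally hyperbolic, and is future timelike and null geodesically complete. If $p=2$ and $\lambda^2\ge2$, a signal sent at any time by any comoving observer can reach any other comoving observer, in any of the universes. For any $p\ge2$, a prescribed journey is possible if the dark energy and fluid densities at departure are small enough.}
\medskip

Equations (\ref{fried}) give $\dot a\ge1/\ell$ and $-6H\rho_\phi\le\dot\rho_\phi\le0$. So $\dot\phi$ and $V$ stay bounded while $a$ stays away from zero, and $H$ is bounded to the future. The solution therefore extends to $t\to\infty$ with $a\to\infty$, and backwards until $a\to0$ at a finite time. Completeness of $\gamma$ implies global hyperbolicity. Along a causal geodesic with affine parameter $\zeta$, we have $(dt/d\zeta)^2=c_1+c_2/a^2$ with constants $c_1,c_2\ge0$. This is bounded to the future, which proves future completeness.

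A signal can link two comoving observers between times $t_1$ and $t_2$ exactly when their $\gamma$-distance is at most $\int_{t_1}^{t_2}dt/a$. For $p=2$ and $\lambda^2\ge2$, we must show that this integral diverges as $t_2\to\infty$. The absence of horizons is known for the attractors of open universes with exponential potentials \cite{open}, which obey the same equations as (\ref{fried}). The following argument covers all initial data.

Put $Y=H-\dot\phi/\lambda$. Equations (\ref{fried}) and (\ref{hdot}) give, for $t\ge t_1$,
\begin{equation}
\frac{d}{dt}(a^3\dot\phi)=\lambda a^3V,\qquad
\frac{d}{dt}(a^3Y)=\frac{a^3(\rho_m-p_m)}2+\frac{2a}{\ell^2}\le Ca . \label{Y}
\end{equation}
Since $dt\le\ell\,da$, we obtain $Y\le C/a$, and so
\begin{equation}
\frac{d}{dt}\ln(a^2V)=\lambda^2Y-(\lambda^2-2)H\le\frac Ca .
\end{equation}
Suppose $\int^\infty dt/a$ were finite. Then $a^2V$ would be bounded, and the first of Eqs.~(\ref{Y}) would bound $a|\dot\phi|$. The Friedmann equation would then bound $\dot a$, making $\int^\infty dt/a$ infinite. This contradiction proves the second assertion.

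For the last assertion, fix $a_2>a_1=a(t_1)$. Suppose that at $t_1$ we have $\rho_m\le3/(2\ell^2a_1^2)$ and $\rho_\phi\le3/(2\ell^2a_2^2)$. Both $a^2\rho_m$ and $\rho_\phi$ are nonincreasing, so $\dot a\le\sqrt2/\ell$ until $a=a_2$. Hence
\begin{equation}
\int_{t_1}^{t_2}\frac{dt}{a}\ge\frac{\ell}{\sqrt2}\ln\frac{a_2}{a_1},
\end{equation}
which exceeds any prescribed distance when $a_2/a_1$ is large enough. This proves Theorem 3.

For $p=2$, $\lambda^2>2$ and no fluids, an explicit history is
\begin{equation}
a=\frac{t}{\ell\sqrt{1-2/\lambda^2}},\qquad\phi=\frac2\lambda\ln\frac{\lambda\sqrt{V_0}\,t}{2}.
\end{equation}
With the critical geometry of Theorem 1, it gives a permanently traversable wormhole made of the pole field and three free scalars alone.

\section{Discussion and Conclusion}\label{secIV}

We have shown that free massless scalars can hold open a wormhole between spatially flat FLRW universes filled with pole dark energy, dust and radiation. Every field satisfies its own equation of motion, and the DEC holds for the whole history of the spacetime. The mechanism is that gradient energy dilutes as $a^{-2}$, like spatial curvature. Equation (\ref{nec}) shows that any faster dilution eventually violates the NEC, as happens in Ref.~\cite{KLM}. In spherical symmetry the allowed throat radii form the half-line $r_0\ge r_*$, and its endpoint is reached with three fields, the fewest compatible with flat ends. Without symmetry, minimal submanifolds of field space supply wormholes with any number of ends.

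These solutions do not conflict with the known no-go theorems. The spacetimes are not asymptotically Minkowskian, so Ref.~\cite{FSW} does not apply. In the spherical solutions constructed here, $\dot ar\ge r_*/\ell>1>|r'|$, so both radial null expansions, $2(\dot ar\pm r')/(ar)$, are positive everywhere. The throat is thus a minimal sphere on each spatial slice, as in Refs.~\cite{Li,MHC}. It is not a minimum along light rays, which would force NEC violation \cite{HV}.

The same inequality shows the main physical limitation. If $\Omega_\chi=(\ell\dot a)^{-2}\le1$ is the density fraction of the massless fields far from the throat, the physical throat radius obeys
\begin{equation}
ar_0\ge\frac{r_*/\ell}{H\sqrt{\Omega_\chi}}>\frac1H .
\end{equation}
These wormholes are therefore larger than the Hubble radius. They also retain an initial singularity, and we have proved permanent traversability only for $p=2$ and $\lambda^2\ge2$. Their stability under perturbations has not been addressed. It also remains to be seen whether free fields can support a handle whose two mouths open into the same universe.

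\end{document}
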